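\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}_2}
\def\P{\mathrm{P}}
\def\Sq{\mathrm{Sq}}
\def\TC{\mathrm{TC}}
\DeclareMathOperator{\tr}{tr}

\title{The integral cohomology of two-point configuration spaces of real projective spaces via Schubert classes and the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dom\'{\i}nguez, Gonz\'alez, and Landweber describing the integral cohomology rings of the ordered and unordered configuration spaces of two points in $\P^m$. Both spaces have the homotopy type of circle bundles over a Grassmannian, and one count in the Schubert basis gives generators for the torsion of both. The remaining relations in the unordered case are transfers of relations in $\P^m$. The argument also determines the one product, for $m=5$, that the original computation left open.
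\end{abstract}

\section{Outline of the paper}

Let $F(\P^m,2)$ be the space of ordered pairs of distinct points of the real projective space $\P^m$, and let $B(\P^m,2)$ be the space of unordered pairs. Their integral cohomology was determined in~\cite{DGL}. We reprove that result in full: Theorems~\ref{ringF} and~\ref{groupsF} treat the ordered case, and Theorems~\ref{ringB} and~\ref{groupsB} the unordered case. Section~\ref{secTC} recalls the application to symmetric topological complexity.

The proof has two steps. In Section~\ref{secT} we list torsion classes whose mod~2 reductions involve different Schubert classes. The list is as long as the Universal Coefficient Theorem allows, so it generates the torsion. This essentially settles the ordered case (Section~\ref{secF}). In Section~\ref{secB} we obtain the unordered case by applying the transfer of the double cover $F(\P^m,2)\to B(\P^m,2)$ to classes pulled back from $\P^m$.

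\section{Cohomology rings}\label{secR}

Coefficients are integral unless shown, and rings are graded-commutative. We write $\rho$ for reduction mod~2 and $\beta\colon H^*(-;\FF)\to H^{*+1}(-)$ for the Bockstein. Thus $\rho\beta=\Sq^1$, the image of $\beta$ is the set of classes killed by~$2$, and $\beta(\zeta\cdot\rho g)=\beta(\zeta)g$. Throughout,
$$m=2t+\delta\geq1,\qquad \delta\in\{0,1\},\qquad n=t+\delta.$$

Two distinct lines in $\mathbb{R}^{m+1}$ can be rotated apart at equal speeds, in the plane they span, until they are orthogonal. Hence $F(\P^m,2)$ and $B(\P^m,2)$ deformation retract to the closed $(2m-1)$-manifolds $F$ and $B$ of ordered and unordered pairs of orthogonal lines. There are maps
$$F\stackrel{\pi}{\longrightarrow}B\longrightarrow G,$$
where $G$ is the Grassmannian of $2$-planes in $\mathbb{R}^{m+1}$. Classes on $G$ keep their names when pulled back. With $\gamma$ the tautological bundle over $G$, and $u\in H^1(B;\FF)$ the class of the double cover $\pi$, put
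$$v=w_1(\gamma),\quad w=w_2(\gamma),\quad a=\beta v,\quad b=\beta u,\quad c=\beta w,\quad d=c_2(\gamma\otimes\mathbb{C}).$$
The degrees of $a,b,c,d$ are $2,2,3,4$. Let $x_1,y_1\in H^1(F;\FF)$ be the first Stiefel--Whitney classes of the two tautological line bundles over $F$, and put
$$x=\beta x_1,\qquad y=\beta y_1,\qquad z=\beta(x_1y_1),\qquad s_r=\sum_{i+j=r}x^iy^j.$$
Exponents and summation indices are always nonnegative.

\begin{theorem}\label{ringF}
The ring $H^*(F(\P^m,2))$ is generated by $x,y,z$ and a class $f$. A complete set of relations consists of
\begin{gather}
2x=2y=2z=0,\qquad z^2=xy(x+y),\label{F0}\\
x^{t+1}=y^{t+1}=zs_t=0,\notag
\end{gather}
and the following.
\begin{itemize}
\item[{\rm(a)}] For $\delta=0$, where $f$ has degree $2m-1$: \ $x^ty^t=zs_{t-1}=0$ and $xf=yf=zf=f^2=0$.
\item[{\rm(b)}] For $\delta=1$, where $f$ has degree $m$: \ $yf=x^tz$ and $xf=zf=f^2=0$.
\end{itemize}
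\end{theorem}

\begin{theorem}\label{groupsF}
The group $H^*(F(\P^m,2))$ is the direct sum of two copies of $\Z$, generated by $1$ and $f$, and an $\FF$-vector space with basis
$$x^iy^j\quad(i,j\leq t,\ \ 0<i+j<m),\qquad\quad x^iy^jz\quad(i<n,\ \ j<n-1).$$
Hence the torsion in degree $q$ is $(\Z_2)^{r_q}$, where
$$r_{2k}=\min(k+1,\,2t+1-k)\quad\mbox{and}\quad r_{2k+1}=\min(k,\,2n-1-k)\quad\mbox{for }0<k<m,$$
and all other $r_q$ are zero.
\end{theorem}

For the unordered case, define polynomials in $a$ and $d$ by
\begin{equation}\label{sigma}
\sigma_{-1}=0,\qquad\sigma_0=1,\qquad\sigma_{r+1}=a\sigma_r+d\sigma_{r-1}.
\end{equation}
Explicitly, $\sigma_r=\sum_{2j\leq r}\binom{r-j}{j}a^{r-2j}d^j$. Put $\iota_r=2d^{r/2}$ for even $r$, and $\iota_r=0$ for odd $r$.

\begin{theorem}\label{ringB}
The ring $H^*(B(\P^m,2))$ is generated by $a,b,c,d$ and a class $e$. A complete set of relations consists of
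\begin{gather}
2a=2b=2c=4d=0,\qquad b^2=ab,\qquad c^2=ad,\label{B0}\\
a\sigma_t=0,\qquad b\sigma_t+\iota_{t+1}=0,\qquad c\sigma_t=0,\label{B1}
\end{gather}
and the following.
\begin{itemize}
\item[{\rm(a)}] For $\delta=0$, where $e$ has degree $2m-1$: \ $ae=be=ce=de=e^2=0$ and
\begin{equation}\label{B2}
c\sigma_{t-1}=0,\qquad bd\sigma_{t-1}+\iota_{t+2}=0,\qquad d^t=0.
\end{equation}
\item[{\rm(b)}] For $\delta=1$, where $e$ has degree $m$:
\begin{gather}
a\sigma_{t+1}=0,\qquad b\sigma_{t+1}+\iota_{t+2}=0,\qquad c\sigma_{t+1}=0,\qquad d^{t+1}=0,\label{B3}\\
e^2=0,\quad ae=be=\kappa bcd^{\ell},\quad ce=\eta d^{\ell+1},\quad de=\sum_{i=1}^{\ell}\binom{t-i}{i-1}a^{t-2i}bcd^{i}.\label{B4}
\end{gather}
In~\eqref{B4}, $\ell=\lfloor t/2\rfloor$, and $(\kappa,\eta)$ is $(0,2)$ for even $t$ and $(1,b)$ for odd $t$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{groupsB}
The group $H^*(B(\P^m,2))$ is the direct sum of two copies of $\Z$, generated by $1$ and $e$, copies of $\Z_4$ generated by the $d^j$ with $0<j<n$, and an $\FF$-vector space with basis
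$$a^{i+1}d^j,\ \ a^ibd^j\quad(i+j<t),\qquad\quad a^icd^j,\ \ a^ibcd^j\quad(i+j<n-1).$$
The torsion in degree $q$ is $\Z_4\oplus(\Z_2)^{r_q-1}$ if $4\mid q$ and $0<q<2m$, and is $(\Z_2)^{r_q}$ otherwise.
\end{theorem}

These are Theorems~2.1--2.3 and~2.6--2.8 of~\cite{DGL}, except that for $m=5$ only $\eta\in\{0,2\}$ is proved there. Subscripts in~\cite{DGL} are degrees, so our $\sigma_r$ and $\iota_r$ appear there as $\sigma_{2r}$ and $\iota_{2r}$, and our $f$ as $w_m$ or $w_{2m-1}$.

To compare generators, note that $F$ and $B$ are the quotients of the Stiefel manifold $V_{m+1,2}$ by the subgroups $\Z_2\times\Z_2\subset D_8$ of $\mathrm{O}(2)$. The torsion generators in~\cite{DGL} are pulled back from the cohomology rings of these two groups, which are presented by~\eqref{F0} and~\eqref{B0}; see~\cite[Example~3E.5]{Hatcher} and~\cite{Handel93}. Our definitions make sense on the classifying spaces and give classes with the same mod~2 reductions as those generators (see~\cite[Section~2]{GL10} for the identification of $u,v,w$). The two sets of classes therefore agree up to the sign of $d$, which affects no statement. Apart from this comparison, the cohomology of $D_8$ is not used below.

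\medskip
The model $B$ and its mod~2 cohomology are due to Handel~\cite{Handel68} and Feder~\cite{Feder}; see Davis~\cite{Davis} for a later use of the Grassmannian with mod~2 coefficients. Bausum~\cite{Bausum} found the integral groups near the top degree. Gonz\'alez and Landweber~\cite{GL10} found all of them, starting from the Cartan--Leray spectral sequence. According to~\cite{DGL}, that method was extended to the ring structure in Dom\'{\i}nguez's thesis. The proof in~\cite{DGL} runs the Bockstein spectral sequence of each space, with an auxiliary spectral sequence for each second page. It verifies the unordered relations by binomial computations based on the Wall--Hamada resolution for $D_8$, and needs a separate input for $m=3$. The two steps described in the outline replace all of this.

We keep two elementary devices from~\cite{DGL}: propagating relations by a recurrence (Lemma~\ref{recur}), and proving a presentation complete by reducing monomials to a spanning set. The transfer of $\pi$ was used earlier by F.~Cohen, as reported in~\cite{GL10}, to show that $4$ kills the torsion of $H^*(B)$. Here it produces the relations themselves and the class~$e$.

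\section{Symmetric topological complexity}\label{secTC}

By~\cite{GL09}, the reduced symmetric topological complexity $\TC^S(\P^m)$ is the least $k$ such that the map $B\to\P^\infty$ representing $u$ can be deformed into $\P^{k-1}$. This number is nondecreasing in $m$, and is at most $9$ for $m=6$ by~\cite[Corollary~11]{Rees}. We recall how Theorem~3.1 of~\cite{DGL} follows.

\begin{corollary}
$\TC^S(\P^5)=\TC^S(\P^6)=9$.
\end{corollary}

\begin{proof}
Let $m=5$. As $\sigma_3=a^3+2ad$, relations~\eqref{B0} and~\eqref{B3} give $b^4=b\sigma_3=2d^2$, which is nonzero by Theorem~\ref{groupsB}. Since $b^4$ is pulled back from $H^8(\P^\infty)$, there is no deformation into~$\P^7$.
\end{proof}

\section{The torsion subgroups}\label{secT}

For $m=1$ both $F$ and $B$ are circles, both presentations reduce to an exterior algebra on a class of degree one, and the four theorems hold. Assume $m\geq2$ from now on.

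We write $\tr$ for the transfer of $\pi$, with integral or mod~2 coefficients. It commutes with $\beta$ and satisfies $\tr(1)=2$ and $\tr(\pi^*g\cdot g')=g\tr(g')$. Also, $\pi^*\tr(g')$ is the sum of $g'$ and its image under the deck transformation.

\begin{lemma}\label{recur}
Let $g_0,g_1,\ldots$ be elements of a ring satisfying $g_{r+2}=pg_{r+1}+qg_r$, with $p$ and $q$ central. If $g_k=g_{k+1}=0$, then $g_rq^s=0$ whenever $r+s\geq k$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. Induct on $s$, using $g_rq^{s+1}=g_{r+2}q^s-pg_{r+1}q^s$.
\end{proof}

\noindent{\bf Mod 2 cohomology.} It is classical that $A=H^*(G;\FF)$ is generated as an algebra by $v$ and $w$, and has total dimension $N=\binom{m+1}{2}$; see~\cite[\S\S6--7]{MS}. Define
$$h_{-1}=0,\qquad h_0=1,\qquad h_{r+1}=vh_r+wh_{r-1},\qquad [r,s]=h_rw^s.$$
By the Whitney formula $h_r=w_r(\gamma^\perp)$, which vanishes for $r\geq m$. Lemma~\ref{recur} gives $[r,s]=0$ for $r+s\geq m$. The $[r,s]$ span $A$, because $h_r$ is monic of degree $r$ as a polynomial in $v$. Counting dimensions, we recover the Schubert basis:
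\begin{equation}\label{schubert}
\mbox{the $[r,s]$ with $r+s<m$ form a basis of $A$, and the others are zero.}
\end{equation}
We need two standard identities:
\begin{equation}\label{ids}
v[r+1,s]=[r,s+1]+[r+2,s],\qquad\quad vh_r^2=h_{2r+1}.
\end{equation}
The first is the recurrence. For the second, embed $\FF[v,w]$ in a polynomial ring $\FF[p,q]$ by $v=p+q$ and $w=pq$. Then $vh_r=p^{r+1}+q^{r+1}$ by induction, so $(vh_r)^2=vh_{2r+1}$, and we cancel $v$.

Let $(X,\xi)$ denote either $(F,x_1)$ or $(B,u)$. The map $X\to G$ is a bundle with fiber a circle, and $\xi$ is nonzero on the fiber. Indeed, $F$ is the projective bundle of $\gamma$, and $\pi$ restricts to a connected double cover of each fiber of $B$. By the Leray--Hirsch theorem, $H^*(X;\FF)$ is a free $A$-module on $1$ and $\xi$:
\begin{equation}\label{LH}
H^*(X;\FF)=A\oplus\xi A,\qquad \dim H^*(X;\FF)=2N.
\end{equation}

\medskip\noindent{\bf Integral classes.} Over $F$ the bundle $\gamma$ is the sum of the two tautological line bundles. For a real line bundle $L$ we have $c_1(L\otimes\mathbb{C})=\beta w_1(L)$, as one checks on $\P^\infty$. So on~$F$,
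\begin{equation}\label{onF}
v=x_1+y_1,\qquad w=x_1y_1,\qquad a=x+y,\qquad c=z,\qquad d=xy.
\end{equation}
The classes $a,b,c,x,y$ are Bocksteins, so they are killed by $2$. Thus $2d=0$ on $F$, and $4d=\tr(2d)=0$ on $B$.

On $G$ we have $\rho a=v^2$, $\rho c=\Sq^1w=vw$, and $\rho d=w_4(\gamma\oplus\gamma)=w^2$. Squaring the recurrence for $h_r$ gives $\rho\sigma_i=h_i^2$. Put
$$g_i=x^{i+1}\ \mbox{ if }X=F,\qquad\quad g_i=b\sigma_i\ \mbox{ if }X=B.$$
In both cases $\rho g_i\equiv\xi h_{2i+1}$ modulo the subspace $A$. For $B$ this follows from $\rho b=u^2$, the identity~\eqref{ids}, and the next lemma. For $F$, the relation $x_1^2=vx_1+w$ gives $x_1^{r+1}=x_1h_r+wh_{r-1}$ by induction, and we take $r=2i+1$.

\begin{lemma}\label{trx}
In $H^*(B;\FF)$ we have $\tr(x_1)=u+v$ and $u^2=uv$.
\end{lemma}

\begin{proof}
By~\eqref{LH}, the classes $u,v$ form a basis of $H^1(B;\FF)$, and both $\pi^*v$ and $uv$ are nonzero. Since $\pi^*u=0$ and $\pi^*\tr(x_1)=x_1+y_1=\pi^*v$, the class $\tr(x_1)$ is $v$ or $u+v$. Now $u\tr(x_1)=\tr(\pi^*u\cdot x_1)=0$. This excludes $v$ and gives $u(u+v)=0$.
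\end{proof}

\noindent{\bf The count.} Consider the following five families of torsion classes in $H^*(X)$. The reductions come from~\eqref{ids} and are valid for all $i,j\geq0$.
\begin{equation}\label{list}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\mbox{class}&\mbox{reduction mod 2}&\mbox{range}\\ \hline
d^j&[0,2j]&0<j<n\\
a\sigma_id^j&[2i,2j+1]+[2i+2,2j]&i+j<t\\
c\sigma_id^j&[2i+1,2j+1]&i+j<n-1\\ \hline
g_id^j&\xi[2i+1,2j]\pmod A&i+j<t\\
cg_id^j&\xi[2i,2j+2]+\xi[2i+2,2j+1]\pmod A&i+j<n-1
\end{array}
\end{equation}
We call the classes in the stated ranges the \emph{listed classes}. Their number is
$$(n-1)+t(t+1)+n(n-1)=n^2+t^2+t-1=N-1.$$

\begin{proposition}\label{count}
The listed classes generate the torsion subgroup $T$ of $H^*(X)$, and their mod~2 reductions are linearly independent. The group $H^*(X)/T$ is free of rank two. For even $m$ its generators lie in degrees $0$ and $2m-1$.
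\end{proposition}

\begin{proof}
In each row of~\eqref{list}, the range guarantees that the first symbol $[r,s]$ has $r+s<m$. No symbol occurs twice in the upper three families, and none occurs twice in the lower two. By~\eqref{schubert} and~\eqref{LH}, the reductions in the upper families are independent in $A$, and those in the lower families are independent modulo $A$. So all $N-1$ reductions are independent.

The manifold $V_{m+1,2}$ covers $X$ with $4$ or $8$ sheets, so by the transfer $H^*(X;\Z[\frac12])$ embeds in $H^*(V_{m+1,2};\Z[\frac12])$. Since $V_{m+1,2}$ is the unit tangent bundle of $S^m$, whose Euler number is $1+(-1)^m$, the Gysin sequence shows that the latter group is torsion-free, and is concentrated in degrees $0$ and $2m-1$ when $m$ is even. In particular $T$ is a finite $2$-group.

Let $k=\dim T/2T$ be the number of cyclic summands of $T$. The Universal Coefficient Theorem gives
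$$2N=\dim H^*(X;\FF)=\operatorname{rank}H^*(X)+2k.$$
The rank is positive, so $k\leq N-1$. As $\rho$ kills $2T$, the $N-1$ listed classes are independent in $T/2T$. Hence they form a basis of $T/2T$, they generate $T$, and the rank is two.
\end{proof}

\section{The cohomology ring of $F(\P^m,2)$}\label{secF}

We prove Theorems~\ref{ringF} and~\ref{groupsF}. On $F$ every listed class is killed by $2$. By Proposition~\ref{count}, $T\cong(\Z_2)^{N-1}$, the map $\rho$ is injective on $T$, and $T$ consists of polynomials in $x,y,z$.

\medskip\noindent{\bf The relations.} On $G$ we have
\begin{equation}\label{csq}
c^2=\beta(w\cdot\rho c)=\beta(vw^2)=\beta(v\cdot\rho d)=ad,
\end{equation}
which by~\eqref{onF} gives $z^2=xy(x+y)$. The classes $x$ and $y$ are pulled back from $\P^m$, so $x^{t+1}=y^{t+1}=0$. Since $s_{r+1}=(x+y)s_r-xys_{r-1}$ and $2xy=0$, we have $s_r=\sigma_r$ on $F$. By~\eqref{list}, $\rho(zs_r)=[2r+1,1]$, so $zs_r=0$ for $r\geq n-1$.

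For even $m$, let $f$ generate $H^{2m-1}(F)$ modulo torsion. The remaining relations in~(a) lie in degrees above $\dim F$.

For odd $m$, let $f$ be the pullback of a generator of $H^m(\P^m)=\Z$ under the first projection. Let $J$ be the standard complex structure on $\mathbb{R}^{m+1}=\mathbb{C}^{t+1}$. The submanifold
\begin{equation}\label{M}
M=\{(L,JL):L\in\P^m\}\subset F
\end{equation}
projects diffeomorphically to $\P^m$, so $\langle f,[M]\rangle=\pm1$. Hence $1$ and $f$ form a basis of $H^*(F)/T$. The relations $xf=f^2=0$ hold already on $\P^m$. From $\rho f=x_1^m$, $x_1^{m+1}=0$, and $\rho z=x_1y_1(x_1+y_1)$ we get $\rho(zf)=0$ and $\rho(x^tz)=x_1^my_1^2=\rho(yf)$. These products are torsion, so $zf=0$ and $yf=x^tz$.

\medskip\noindent{\bf Completeness.} The ring $R$ presented in Theorem~\ref{ringF} therefore maps onto $H^*(F)$. It is spanned by $1$, $f$, and the monomials $x^iy^j$ and $x^iy^jz$. In $R$ we have $zs_{n-1}=0$ and $zx^n=0$; for $\delta=0$ the latter follows from $x^t=s_t-ys_{t-1}$. As $s_{n-1}$ is monic of degree $n-1$ in $y$, the monomials of Theorem~\ref{groupsF} span $R$ together with $1$ and $f$. They are killed by $2$, and there are
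$$(t+1)^2-2+\delta+n(n-1)=N-1$$
of them. So they map to a basis of $T$, and $R\to H^*(F)$ is an isomorphism. Counting these monomials in degree $q$ gives $r_q$.\qed

\section{The cohomology ring of $B(\P^m,2)$}\label{secB}

We prove Theorems~\ref{ringB} and~\ref{groupsB}. The relations~\eqref{B0} have been established, except for
$$b(a+b)=\beta\big(u\cdot\rho(a+b)\big)=\beta(uv^2+u^3)=0,$$
which follows from Lemma~\ref{trx}. Also, $\sigma_id^j$ equals $a^id^j$ plus terms with a smaller sum of exponents. Thus, for every $k$,
\begin{equation}\label{triang}
\{\sigma_id^j:i+j<k\}\mbox{ and }\{a^id^j:i+j<k\}\mbox{ span the same subgroup of }\Z[a,d].
\end{equation}

\medskip\noindent{\bf The elements of order four.} Let $0<j<n$, and suppose that $2d^j=0$. Then $d^j$ is a Bockstein, so $[0,2j]=\Sq^1\zeta$ for some $\zeta$ of odd degree. Since $\Sq^1u=uv$, the operation $\Sq^1$ preserves both $A$ and $uA$, and we may take $\zeta\in A$. A monomial of odd degree in $A$ has the form $v^{2i+1}w^s$, and
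$$\Sq^1(v^{2i+1}w^s)=(1+s)v^{2i+2}w^s$$
is zero for odd $s$ and equals $\rho(a^{i+1}d^{s/2})$ for even $s$. By~\eqref{triang}, $[0,2j]$ is then a sum of classes $\rho(a\sigma_id^k)$. But the second row of~\eqref{list} never involves the basis element $[0,2j]$. Hence $d^j$ has order~$4$.

In a linear relation among the listed classes, all coefficients are even by Proposition~\ref{count}. Such a relation therefore involves only the $d^j$, which lie in different degrees. So $T$ is the direct sum of the cyclic groups generated by the listed classes. With~\eqref{triang}, this gives the generators of $T$ in Theorem~\ref{groupsB}. The listed classes for $F$ and for $B$ have the same degrees, so $T$ has $r_q$ cyclic summands in degree~$q$.

\medskip\noindent{\bf The torsion relations.} Since $2a=0$, we have $\iota_r=2\sigma_r$. The elements
$$\theta_r=b\sigma_r+\iota_{r+1}=b\sigma_r+2\sigma_{r+1}\qquad(r\geq-1)$$
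therefore satisfy the recurrence in~\eqref{sigma}, with $\theta_{-1}=2$ and $\theta_0=b$.

\begin{lemma}\label{trpowers}
For $r\geq-1$, $\ \tr(x^{r+1})=a\sigma_r+\theta_r$.
\end{lemma}

\begin{proof}
By~\eqref{onF}, $x^2=ax+d$ on $F$, so the left side also satisfies the recurrence in~\eqref{sigma}. The initial values agree: $\tr(1)=2$ and $\tr(x)=\beta\tr(x_1)=a+b$.
\end{proof}

We claim that $H^*(B)$ satisfies
\begin{equation}\label{all}
d^n=0,\qquad a\sigma_id^j=\theta_id^j=0\ \ (i+j\geq t),\qquad c\sigma_id^j=0\ \ (i+j\geq n-1).
\end{equation}
The degree of $d^n$ exceeds $\dim B$. If $i+j\geq t$, then
$$a\sigma_id^j=\beta\big(v\cdot\rho(\sigma_id^j)\big)=\beta[2i+1,2j]=0$$
by~\eqref{schubert}, and Lemma~\ref{trpowers} gives $\theta_id^j=\tr(x^{i+j+1}y^j)=0$. If $i+j\geq n-1$, then $\rho(c\sigma_id^j)=[2i+1,2j+1]=0$. In odd degrees $T$ is killed by $2$ and $\rho$ is injective on it, so $c\sigma_id^j=0$. This proves~\eqref{all}. The relations~\eqref{B1}--\eqref{B3} are special cases; the middle one in~\eqref{B2} is $\theta_{t-1}d=0$.

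\medskip\noindent{\bf The class of infinite order.} For even $m$, let $e$ generate $H^{2m-1}(B)$ modulo torsion. Its products with classes of positive degree lie above $\dim B$.

Let $m$ be odd, and put $\bar e=\tr(f)$. The manifold $M$ in~\eqref{M} is the preimage under $\pi$ of the lens space $\pi(M)=S^m/\langle J\rangle$, which is orientable. The homology transfer sends $[\pi(M)]$ to $[M]$, so $\langle\bar e,[\pi(M)]\rangle=\langle f,[M]\rangle=\pm1$. Hence $1$ and $\bar e$ form a basis of $H^*(B)/T$. On $F$ we have $\pi^*b=0$, $cf=df=0$, and $af=cx^t$, by~\eqref{onF} and Theorem~\ref{ringF}. Applying the transfer and Lemma~\ref{trpowers},
\begin{equation}\label{ebar}
b\bar e=c\bar e=d\bar e=0,\qquad a\bar e=c\tr(x^t)=(a+b)c\sigma_{t-1}.
\end{equation}

To obtain the form~\eqref{B4}, we add a torsion class to $\bar e$. The explicit formula for $\sigma_{t-1}$ reads
$$\sigma_{t-1}=a\tau+\kappa d^\ell,\qquad\mbox{where}\quad\tau=\sum_{i=1}^{\ell}\binom{t-i}{i-1}a^{t-2i}d^{i-1}.$$
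Set $e=\bar e+c\sigma_{t-1}+bc\tau$. Then $e^2=0$ since $2m>\dim B$, and~\eqref{B0}, \eqref{all}, and~\eqref{ebar} give
\begin{align*}
ae=be&=bc(\sigma_{t-1}+a\tau)=\kappa bcd^\ell,\\
ce&=ad\sigma_{t-1}+abd\tau=bd\sigma_{t-1}+\kappa bd^{\ell+1}=\iota_{t+2}+\kappa bd^{\ell+1}=\eta d^{\ell+1},\\
de&=cd\sigma_{t-1}+bcd\tau=bcd\tau.
\end{align*}
These are the relations~\eqref{B4}. The proof of Theorem~\ref{groupsB} is now complete.

\medskip\noindent{\bf Completeness.} We have shown that the ring $R$ presented in Theorem~\ref{ringB} maps onto $H^*(B)$. The relations~\eqref{all} hold in $R$. Indeed, $d^n=0$ is given, and by Lemma~\ref{recur} it suffices that $a\sigma_r=\theta_r=0$ for $r=t,t+1$ and that $c\sigma_r=0$ for $r=n-1,n$. All of these are given, except for two when $\delta=0$, and then
$$a\sigma_{t+1}=a\cdot a\sigma_t+c\cdot c\sigma_{t-1}=0,\qquad\theta_{t+1}=a\theta_t+d\theta_{t-1}=0.$$

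By~\eqref{B0}, \eqref{triang}, and the relations involving $e$, the ring $R$ is spanned by $1$, $e$, the $d^j$, and the $\mu\sigma_id^j$ with $\mu\in\{a,b,c,bc\}$. By~\eqref{all}, each $d^j$ with $j\geq n$ is zero, and each $\mu\sigma_id^j$ outside its range in~\eqref{list} is an integer multiple of a power of $d$. So $R$ is spanned by $1$, $e$, and the listed classes. In $R$ the listed $d^j$ are killed by $4$, and the other listed classes by $2$. But $H^*(B)$ is the direct sum of the cyclic groups generated by these same elements, where $1$ and $e$ have infinite order and the listed classes have orders exactly $4$ and $2$ respectively. Hence $R\to H^*(B)$ is an isomorphism.\qed

\begin{remark}
For $m=5$ we obtain $ce=2d^2\neq0$, the value expected in~\cite{DGL}. It does not depend on our choice of $e$. The torsion of $H^5(B)$ has basis $ac,bc$, and multiplication by $a$ sends these to the independent classes $cd,abc$. So the relation $ae=0$ determines the generator $e$ up to sign.
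\end{remark}

\end{document}
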